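# Simple counterexamples to the Osin–Thom conjecture, and two finitely presented variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher and Lodha constructed countable torsion-free groups of normal rank one whose first $\ell^2$-Betti number is any given natural number. We show that every nontrivial countable torsion-free group embeds, with all $\ell^2$-Betti numbers unchanged, in a torsion-free group with exactly two conjugacy classes. This gives simple counterexamples to the Osin–Thom conjecture with any prescribed sequence of integral $\ell^2$-Betti numbers.

We also prove two finitely presented versions of the Fisher–Lodha theorem. There are finitely presented groups of normal rank one, with first $\ell^2$-Betti number $n$, whose only torsion is one conjugacy class of involutions. There are also torsion-free hyperbolic groups of normal rank one whose Bernoulli shifts have arbitrarily large cost.

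## 1. Introduction

Write $\beta_k(G)$ for the $k$-th $\ell^2$-Betti number of $G$, $d(G)$ for its rank, and $\operatorname{gd}G$ for its geometric dimension. The normal rank $\operatorname{nrk}(G)$ is the least number of elements that normally generate $G$. Osin and Thom [OT] conjectured that
$$\beta_1(G)+1\le \operatorname{nrk}(G) \tag{1}$$
for nontrivial torsion-free groups $G$.

### Previous results

Osin and Thom proved (1) for finitely generated limits of left-orderable amenable groups. Thom [Th] proved it for infinite finitely presented residually $p$-finite groups.

For groups with torsion, Osin and Thom constructed finitely generated simple groups, and hyperbolic groups of normal rank one, with arbitrarily large $\beta_1$. These constructions use torsion elements of coprime orders, which was the only source of counterexamples known to them.

The best torsion-free result I know of is the following.

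**Theorem (Fisher–Lodha [FL]).** *For every $n\in\mathbb N$ there is a countable locally free group with $\beta_1=n$ and normal rank one.*

These groups map onto $\mathbb Z$, have $\beta_k=0$ for $k\ge2$, and are not finitely generated. Fisher and Lodha ask whether (1) holds for finitely generated torsion-free groups.

### New results

The first result replaces normal rank one by the strongest condition of its kind, and controls every degree.

**Theorem A.** *Every nontrivial countable torsion-free group $G$ embeds in a countable torsion-free group $\widehat G$ such that:*

1. *all nontrivial elements of $\widehat G$ are conjugate, so $\widehat G$ is simple;*
2. *$\beta_k(\widehat G)=\beta_k(G)$ for every $k$;*
3. *$\operatorname{gd}\widehat G\le\max\{2,\operatorname{gd}G\}$;*
4. *if $G$ is locally indicable, then so is $\widehat G$.*

**Corollary B.** *A sequence $(n_k)_{k\ge1}$ in $[0,\infty]$ is the sequence of $\ell^2$-Betti numbers of a countable locally indicable simple group if and only if every $n_k$ lies in $\{0,1,2,\dots,\infty\}$. The group can be chosen with exactly two conjugacy classes and with geometric dimension $\sup(\{2\}\cup\{k:n_k\ne0\})$.*

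In particular, for each $n\le\infty$ there is a two-dimensional torsion-free group with $\beta_1=n$ that is normally generated by *each* of its nontrivial elements. Local indicability cannot be strengthened to local freeness here (Remark 2.1).

The other two results give finitely presented examples. The first shows that coprime torsion is not needed.

**Theorem C.** *For every $n\in\mathbb N$ there is a finitely presented group $E_n$ with $\beta_1(E_n)=n$ and $\operatorname{nrk}(E_n)=1$, whose nontrivial torsion elements form a single conjugacy class of involutions. It has a torsion-free subgroup of index two.*

For an essentially free probability-measure-preserving (p.m.p.) action of an infinite group, Gaboriau [Ga1, Ga2] proved
$$\beta_1(G)+1\le \operatorname{Cost}(G\curvearrowright X)\le d(G).$$
The Fisher–Lodha groups therefore also violate the inequality $\operatorname{Cost}\le\operatorname{nrk}$. For this inequality we obtain counterexamples that are both torsion-free and finitely presented.

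**Theorem D.** *For every $n$ there is a torsion-free word-hyperbolic group $\Gamma$ with $\operatorname{nrk}(\Gamma)=1$ whose Bernoulli shift $\Gamma\curvearrowright[0,1]^\Gamma$ has cost greater than $n$.*

I do not settle (1) itself for finitely generated torsion-free groups. The groups of Theorem A are infinitely generated, those of Theorem C contain involutions, and those of Theorem D have $\beta_1=0$.

### Sources of the methods

Theorem A applies the classical tower of Higman, Neumann and Neumann [HNN]. As in [FL], the key algebraic fact is that $1-g$ is invertible as an affiliated operator.

Theorem D follows the strategy of OpenAI's group without fixed price [OAI]. That strategy combines an inequality for amalgams, finite permutation models, and Arzhantseva–Ol'shanskii shortening [AO] with a saturated set of letters. The group of [OAI] has rank and normal rank $101$, so it satisfies $\operatorname{Cost}\le\operatorname{nrk}$. We make the amalgamated subgroup normally generate, and we make the lower bound on cost unbounded. Only the amalgam inequality is quoted from [OAI]. The other steps are proved here.

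## 2. Proofs of Theorem A and Corollary B

Let $\mathcal U(\Lambda)$ be the algebra of operators affiliated to the von Neumann algebra of a countable group $\Lambda$. We use three standard facts.

**(F1)** If $H\le\Lambda$, then $\beta_k(H)=\dim_{\mathcal U(\Lambda)}H_k(H;\mathcal U(\Lambda))$. The dimension is additive on exact sequences and direct sums. See [Lü, Theorems 6.29 and 8.29].

**(F2)** If $g\in\Lambda$ has infinite order, then $1-g$ is injective on $\ell^2\Lambda$, and hence invertible in $\mathcal U(\Lambda)$ [Lü, Chapter 8]. In particular $H_*(\langle g\rangle;\mathcal U(\Lambda))=0$.

**(F3)** (Howie [Ho].) Let $P$ and $Q$ be locally indicable. Let $r\in P*Q$ be cyclically reduced, of length at least two, and not a proper power. Then $(P*Q)/\langle\!\langle r\rangle\!\rangle$ is locally indicable.

*Proof of Theorem A.* Fix $a\in G\setminus\{1\}$. Put $G_0=G$ and
$$G_{i+1}=\big\langle\, G_i,\ t_{i,g}\ (g\in G_i\setminus\{1\})\ \big|\ t_{i,g}\,a\,t_{i,g}^{-1}=g\,\big\rangle .$$
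Inductively, $G_{i+1}$ is a multiple HNN extension of a countable torsion-free group along infinite cyclic subgroups. So it contains $G_i$ and is countable and torsion-free. Let $\widehat G=\bigcup_iG_i$. Every nontrivial element of $\widehat G$ is conjugate to $a$, which proves part 1.

Let $X_0$ be a $K(G,1)$ of least dimension. Obtain $X_{i+1}$ from $X_i$ by attaching, for each $g$, an annulus between loops representing $a$ and $g$. This is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is a $K(G_{i+1},1)$. The union of the $X_i$ is a $K(\widehat G,1)$, which proves part 3.

Put $\mathcal U=\mathcal U(\widehat G)$. Each annulus adds one 1-cell $t=t_{i,g}$ and one 2-cell, attached along $tat^{-1}g^{-1}$. The Fox derivative of this word with respect to $t$ is $1-tat^{-1}=1-g$. Hence the relative cellular chain complex is
$$C_*(X_{i+1},X_i;\mathcal U)=\bigoplus_{g\in G_i\setminus\{1\}}\Big(\mathcal U\xrightarrow{\ \cdot(1-g)\ }\mathcal U\Big),$$
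concentrated in degrees two and one. It is acyclic by (F2).

Thus every map $H_*(G_i;\mathcal U)\to H_*(G_{i+1};\mathcal U)$ is an isomorphism. Homology commutes with directed unions, so $H_*(G;\mathcal U)\cong H_*(\widehat G;\mathcal U)$. Now (F1) gives part 2.

Finally, $tat^{-1}g^{-1}$ has free product length four and is not a proper power. Adding the stable letters one at a time, part 4 follows from (F3), because local indicability passes to directed unions. ∎

*Proof of Corollary B.* Locally indicable groups satisfy the strong Atiyah conjecture [JL], so their $\ell^2$-Betti numbers are integers or $\infty$.

Conversely, let $(n_k)$ be such a sequence. By the Künneth formula, the direct power $(F_2)^k$ has $\beta_k=1$ and all other $\ell^2$-Betti numbers zero. Take $n_k$ copies of $(F_2)^k$ for each $k$, and amalgamate all of them along one common infinite cyclic subgroup. Call the result $G$. If all $n_k$ vanish, take $G=\mathbb Z$.

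By (F3), $G$ is locally indicable. By (F2) and the Mayer–Vietoris sequence, $H_*(G;\mathcal U(G))$ is the direct sum of the homologies of the factors. So $\beta_k(G)=n_k$ by (F1).

The corresponding graph of spaces has dimension at most $\sup(\{2\}\cup\{k:n_k\neq0\})$. Apply Theorem A. The dimension of $\widehat G$ cannot be smaller than this, because $\widehat G$ is not free and $\beta_k\neq0$ forces $\operatorname{gd}\ge k$. ∎

**Remark 2.1.** No locally free group is simple. Such a group would be nonabelian, so it would contain a commutator $c=[x,y]\ne1$. Both $x$ and $y$ would be products of conjugates of $c^{\pm1}$. Let $F$ be the free subgroup generated by $x$, $y$ and the finitely many conjugators. The normal closure $K$ of $c$ in $F$ contains $x$ and $y$, so $K=[K,K]$. This is impossible for a nontrivial free group.

## 3. Proof of Theorem C

Consider Higman's group
$$H=\langle x_0,x_1,x_2,x_3\mid x_ix_{i+1}x_i^{-1}=x_{i+1}^2\ \ (i\in\mathbb Z/4)\rangle .$$
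By [Hi], $H=K*_FK'$. Here $K=\langle x_0,x_1,x_2\rangle$ and $K'=\langle x_2,x_3,x_0\rangle$ are each an amalgam of two copies of $BS(1,2)$ over $\mathbb Z$, and $F=\langle x_0,x_2\rangle$ is free of rank two. In particular $H$ is infinite and torsion-free.

Infinite amenable groups have vanishing $\ell^2$-Betti numbers, and infinite groups have $\beta_0=0$. The Mayer–Vietoris sequence therefore gives $\beta_1(K)=\beta_1(K')=0$, and then $\beta_1(H)=0$.

Let $\tau$ be the involutive automorphism $x_i\mapsto x_{i+2}$, and put $P=H\rtimes\langle\tau\rangle$. Eliminating $x_3=\tau x_1\tau$ from the presentation gives
$$P=K*_F\big(F\rtimes\langle\tau\rangle\big),\qquad F\rtimes\langle\tau\rangle=\langle x_0\rangle*\langle\tau\rangle .$$
A torsion element of an amalgam is conjugate into a factor. So every nontrivial torsion element of $P$ is conjugate to $\tau$.

Moreover,
$$P/\langle\!\langle\tau\rangle\!\rangle=\langle x,y\mid xyx^{-1}y^{-1}=y,\ \ yxy^{-1}x^{-1}=x\rangle .$$
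The two left-hand sides are mutually inverse, so $x=y^{-1}$, and then $x=y=1$. Thus $\tau$ normally generates $P$.

Let $E_n$ be the amalgam of $2n+1$ copies of $P$ over $\langle\tau\rangle$. It is finitely presented and normally generated by $\tau$, and all its nontrivial torsion elements are conjugate to $\tau$. Also
$$E_n=(H*\cdots*H)\rtimes\langle\tau\rangle,$$
with $2n+1$ free factors. This free product is torsion-free and has $\beta_1=2n$. It has index two, so $\beta_1(E_n)=n$. ∎

## 4. Proof of Theorem D

All actions in this section are right actions. For a p.m.p. action of $\Gamma$ on $(X,\mu)$ and a subgroup $A\le\Gamma$, let $\mathcal R_A$ be the orbit relation of $A$.

A *graphing* in $\mathcal R_A$ is a countable family of Borel partial bijections whose graphs lie in $\mathcal R_A$. Its cost is the sum of the measures of their domains. The cost of the action is the infimum of the costs of graphings that generate $\mathcal R_\Gamma$.

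For $J\le A$, let $\delta_X(A,J)$ be the infimum of the costs of graphings in $\mathcal R_A$ that generate $\mathcal R_A$ together with $\mathcal R_J$. We quote the following inequality, whose proof builds on Gaboriau's deployment method [Ga1].

**Proposition 4.1** ([OAI, §4]). *Let $\Gamma=A*_JB$ be finitely generated, with $J$ infinite. For every essentially free p.m.p. action of $\Gamma$ on a standard probability space $X$,*
$$\operatorname{Cost}(\Gamma\curvearrowright X)\ge1+\delta_X(A,J).$$

### 4.1. The groups

Fix $L=33$ and put $\varepsilon_i=(-1)^{i+1}$, so that $\varepsilon_1+\dots+\varepsilon_L=1$. For $N\ge1$ define
$$A=F(b_1,\dots,b_L,a_1,\dots,a_N),\qquad w_j=b_1a_j^{\varepsilon_1}b_2a_j^{\varepsilon_2}\cdots b_La_j^{\varepsilon_L},$$
$$J=\langle b_1,\dots,b_L,w_1,\dots,w_N\rangle\le A.$$
Killing the $b_i$ turns $w_j$ into $a_j$. So $J$ normally generates $A$.

Let $B$ be the fundamental group of a closed hyperbolic 3-manifold obtained by Dehn surgery on the figure-eight knot. It is torsion-free, non-elementary hyperbolic, and normally generated by a meridian.

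Every torsion-free non-elementary hyperbolic group contains a malnormal quasiconvex copy of $F_2$ [Ka], and $F_2$ contains malnormal subgroups of every finite rank. So we may embed the finitely generated free group $J$ in $B$ as a malnormal quasiconvex subgroup. Put
$$\Gamma_N=A*_JB .$$

An amalgam of hyperbolic groups over a subgroup that is quasiconvex in both factors and malnormal in one is hyperbolic [BF, KM]. Hence $\Gamma_N$ is hyperbolic. It is torsion-free because its factors are. Killing the meridian kills $B$, hence $J$, hence $A$. So $\operatorname{nrk}(\Gamma_N)=1$.

It remains to bound $\delta_X(A,J)$ from below for the Bernoulli shift. Define
$$u_{j,i}=\begin{cases} b_1a_j^{\varepsilon_1}\cdots b_{i-1}a_j^{\varepsilon_{i-1}}\,b_i&\text{if }\varepsilon_i=1,\\[2pt] b_1a_j^{\varepsilon_1}\cdots b_{i-1}a_j^{\varepsilon_{i-1}}\,b_i\,a_j^{-1}&\text{if }\varepsilon_i=-1.\end{cases}$$
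For each $j$, the elements $u_{j,1},\dots,u_{j,L},a_1,\dots,a_N$ form a basis of $A$, since one can solve successively for $b_1,\dots,b_L$.

For a finite $A$-set $V$, define
$$D_j(V)=\Big\langle\, y_{j,v}\ (v\in V)\ \Big|\ y_{j,vu_{j,1}}^{\varepsilon_1}\cdots y_{j,vu_{j,L}}^{\varepsilon_L}\ (v\in V)\Big\rangle,\qquad D(V)=D_1(V)*\cdots*D_N(V).$$
Since $A$ is free, there is a unique map $\sigma:V\times A\to D(V)$ with
$$\sigma(v,gh)=\sigma(v,g)\,\sigma(vg,h),\qquad \sigma(v,b_i)=1,\qquad \sigma(v,a_j)=y_{j,v}.$$
Expanding $\sigma(v,w_j)$ gives exactly the relator of $D_j(V)$ indexed by $v$. Therefore
$$\sigma(v,g)=1\quad\text{for all }v\in V\text{ and }g\in J. \tag{2}$$

We will show that $d(D(V))/|V|$ is large for suitable $V$, and that this ratio asymptotically bounds $\delta_X(A,J)$ from below.

### 4.2. A lower bound for rank

**Lemma 4.2.** *Let $0<\alpha\le1/L$. Let $D=\langle Y\mid R\rangle$ be a finite presentation with $|Y|=n$ such that:*

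- **(P1)** *each relator has length $L$ and involves $L$ distinct letters of $Y$;*
- **(P2)** *two different relators have at most one letter in common;*
- **(P3)** *any $f\le\alpha n$ relators together involve at least $(L-2)f$ letters.*

*Then $d(D)>(\alpha n-1)/6$.*

*Proof.* Put $k=d(D)$, and suppose that $6k+1\le\alpha n$.

**Step 1: a minimal graph.** Consider finite connected graphs whose edges are oriented and labelled by $Y$. Call such a graph *admissible* if its fundamental group has rank at most $k$ and the labels of the loops at a vertex represent all elements of $D$. This does not depend on the vertex. A wedge of $k$ loops spelling generators of $D$ is admissible.

Choose an admissible graph $\Delta$ with the fewest edges. It has no vertex of degree one. It is also folded, so reduced paths have freely reduced labels. Minimality has the following further consequence.

> $(*)$ Let $q=q_1\gamma q_2$ be a path in $\Delta$. Suppose that $\gamma$ is nonempty, its edges are distinct, its interior vertices have degree two, and $q_1,q_2$ use no edge of $\gamma$. Then the label of $q$ is not equal in $D$ to a word of length less than $|\gamma|$.

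Indeed, suppose that $z$ is such a word. Attach a new path $\zeta$ labelled $z$ from the start of $q$ to its end. If $z$ is empty, identify these two vertices instead. Then delete the edges and interior vertices of $\gamma$.

The path $q_1^{-1}\zeta q_2^{-1}$ joins the endpoints of $\gamma$ and has the same value in $D$ as $\gamma$. So the new graph is connected, and its loops still represent all of $D$. Its Euler characteristic has not decreased, so it is admissible. It has fewer edges than $\Delta$, a contradiction.

**Step 2: colouring the letters.** Fix a base vertex $o$. Let $S_0$ be the set of letters on edges incident to $o$ or to a vertex of degree at least three. We have $\sum_v(\deg v-2)\le 2k-2$, and $\deg v\le3(\deg v-2)$ when $\deg v\ge3$. Hence $|S_0|\le6k$.

Enlarge $S_0$ as follows. Whenever a relator has at least three, but not all, of its letters in the current set, add its remaining letters. After $f$ steps, the set has at most $|S_0|+(L-3)f$ elements and contains all the letters of $f$ different relators.

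If $f\le\alpha n$, then (P3) forces $f\le|S_0|$. Since $|S_0|+1\le\alpha n$, the process stops after at most $|S_0|$ steps. The final set $S$ satisfies $|S|\le6k(L-2)<n$.

Call letters in $S$, their inverses, and the edges they label *blue*. Call the others *red*. We have shown:

- there is a red letter $y$;
- every relator is either entirely blue or has at most two blue letters;
- both endpoints of a red edge have degree two and differ from $o$.

**Step 3: a reduced word.** Choose a reduced loop $p$ at $o$ that represents $y$ and traverses red edges as few times as possible. Write
$$p=p_0e_1p_1\cdots e_mp_m,$$
where the $e_i$ are red edges and the $p_i$ are blue paths, possibly empty. Let $y_i\in Y^{\pm1}$ be the label of $e_i$. Let $s_i$ be a shortest blue word equal in $D$ to the label of $p_i$. Put
$$W=s_0y_1s_1\cdots y_ms_m .$$

*Claim. If $i\ge1$ and $s_i$ is empty, then $p_i$ is empty.*

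Suppose that $s_i$ is empty and $p_i$ has a first edge $e$. The terminal vertex $v$ of $e_i$ has degree two, and its two edges are $e_i$ and $e$.

If $p_i$ returns to $v$, it does so along $e^{-1}$. Since $p$ is reduced and $v\ne o$, the loop $p$ then continues along $e_i^{-1}$. So $e_ip_ie_{i+1}$ is a closed subpath whose label is trivial in $D$. Deleting it contradicts the minimality of $m$.

Hence $p_i$ traverses $e$ exactly once. This contradicts $(*)$ with $q=p_i$ and $\gamma=e$, and proves the claim.

Since $\Delta$ is folded, the claim shows that $W$ is freely reduced. If $m\ge1$, then $p_m$ is nonempty because $e_m$ does not end at $o$, so $s_m$ is nonempty. Thus $W$ is empty or ends in a blue letter. It follows that $Wy^{-1}$ is a nonempty freely reduced word equal to $1$ in $D$.

**Step 4: the contradiction.** By (P1) and (P2), pieces have length at most one, so the presentation satisfies $C'(2/33)$. Greendlinger's lemma [LS, Theorem V.4.4] says that under $C'(\lambda)$, with $\lambda\le1/6$, a nonempty freely reduced trivial word contains more than a fraction $1-3\lambda$ of a cyclic permutation of a relator or its inverse.

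So $Wy^{-1}$ contains such a subword of length at least $28$, coming from some relator $r$. Hence $W$ contains one, $U$, of length at least $27$.

If $r$ is entirely blue, then $U$ lies in some $s_i$ and can be replaced by a blue word of length at most $6$. This contradicts the choice of $s_i$.

So $U$ has at most two blue letters. Remove any blue letters at its ends. Then $U$ still contains at least $25$ red letters, so it equals in $D$ a word of length at most $8$. Let $q$ be the subpath of $p$ running from the first to the last red edge of $U$. Its label equals $U$ in $D$.

The red letters of $U$ form at most three runs, so some run has length at least $9$. By the claim, this run labels a subpath $\gamma$ of $q$ made of red edges. Its interior vertices have degree two. By (P1), all red edges of $q$ carry different letters. So the edges of $\gamma$ are distinct and occur nowhere else in $q$. This contradicts $(*)$. ∎

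### 4.3. Finite models

A sequence of finite $A$-sets is *asymptotically free* if, for each $g\ne1$, the proportion of points fixed by $g$ tends to zero.

**Lemma 4.3.** *There is $\alpha\in(0,1/L]$, independent of $N$, and an asymptotically free sequence of finite $A$-sets $V$ with $|V|\to\infty$, such that the presentation of every $D_j(V)$ satisfies (P1)–(P3).*

*Proof.* Let the generators of $A$ act on $V_0=\{1,\dots,m\}$ by independent uniform permutations. For each fixed $j$, the elements $u_{j,1},\dots,u_{j,L}$ are part of a basis, so they also act by independent uniform permutations.

Fix $T\subset V_0$ with $|T|=f\le m/2$. Reveal the $Lf$ points $vu_{j,i}$, for $v\in T$, one at a time. Each repeats an earlier value with conditional probability at most $2Lf/m$. If fewer than $(L-2)f$ values occur, there are at least $2f$ repetitions. This has probability at most $2^{Lf}(2Lf/m)^{2f}$.

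There are at most $(em/f)^f$ sets $T$ of size $f$. Put $C=4eL^22^L$ and $\alpha_0=1/(2C)$. The probability that the statement
$$\Big|\bigcup_i Tu_{j,i}\Big|\ge(L-2)|T|\quad\text{for all }j\text{ and all }T\text{ with }|T|\le\alpha_0m \tag{3}$$
fails is at most $N\sum_{1\le f\le\alpha_0m}(Cf/m)^f$. Each term is at most $2^{-f}$ and tends to zero as $m\to\infty$. So the sum tends to zero.

Let $g\ne1$ have length $\ell$. Revealing the trajectory of a point letter by letter shows that $g$ fixes it with probability at most $\ell^2/(m-\ell)$. By Markov's inequality and a diagonal argument, there is an asymptotically free sequence of $A$-sets $V_0$ that satisfy (3), with $m\to\infty$.

Next let $u_i$ be the image of $u_{j,i}$ under the map $A\to F(b_1,\dots,b_L,a)$ that fixes the $b_i$ and sends every $a_j$ to $a$. By residual finiteness, choose a finite quotient $Q$ of $F(b_1,\dots,b_L,a)$ in which every nonempty reduced word of length at most four in the $u_i$ is nontrivial. The group $Q$ does not depend on $N$.

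Put $V=V_0\times Q$, with the diagonal action, and $\alpha=\alpha_0/|Q|$. This sequence is still asymptotically free. Fix $j$, and write $u_i$ for $u_{j,i}$.

If (P1) failed, some $u_iu_l^{-1}$ with $i\ne l$ would fix a point of $V$. If (P2) failed, there would be $v\ne v'$ with $vu_i=v'u_{i'}$ and $vu_l=v'u_{l'}$, where $i'\ne l'$. Since $v\neq v'$, also $i\ne i'$ and $l\ne l'$. Then the reduced word $u_iu_{i'}^{-1}u_{l'}u_l^{-1}$ would fix $v$. The choice of $Q$ excludes both failures.

For (P3), let $T\subset V$ have size at most $\alpha|V|=\alpha_0m$, and let $T_0$ be its projection to $V_0$. By (3) and Hall's marriage theorem, we can choose $L-2$ indices $i$ for each $v\in T_0$ so that all the chosen points $vu_i$ are distinct. Use the same indices for each $(v,q)\in T$. The resulting $(L-2)|T|$ points $(vu_i,qu_i)$ are distinct. ∎

### 4.4. From rank to relative cost

Let $X=[0,1]^{\Gamma_N}$, with product measure $\mu$ and action $(\xi g)(h)=\xi(gh)$. This action is essentially free. As an $A$-space, $X$ is the Bernoulli shift $\Omega^A$ with base $\Omega=[0,1]^{A\backslash\Gamma_N}$.

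**Lemma 4.4.** *Along any asymptotically free sequence of finite $A$-sets,*
$$\limsup\frac{d(D(V))}{|V|}\le\delta_X(A,J).$$

*Proof.* Take a graphing of finite cost $c$ that generates $\mathcal R_A$ together with $\mathcal R_J$. After subdividing domains, it consists of maps $\xi\mapsto\xi g_h$ on Borel sets $U_h$, where $g_h\in A$ and $\sum_h\mu(U_h)=c$.

A *pattern for $a_j$* is a factorization of $a_j$ in $A$ into steps, each of which is an element of $J$ or a symbol $g_h^{\pm1}$. The pattern is *valid at $\xi$* if, along the resulting path from $\xi$ to $\xi a_j$, every step $g_h$ starts in $U_h$ and every step $g_h^{-1}$ ends in $U_h$. There are countably many patterns. Since the action is essentially free, for almost every $\xi$ and every $j$ some pattern for $a_j$ is valid at $\xi$.

Fix $\theta>0$. Choose finitely many patterns that suffice for all $j$ outside a set of measure less than $\theta$. They involve a finite set $I$ of indices $h$.

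Approximate each $U_h$, for $h\in I$, by a set $U_h'$ that depends on finitely many coordinates of $\Omega^A$. Let $Z$ be the set of $\xi$ at which, for every $j$, one of the chosen patterns for $a_j$ is valid with respect to the sets $U'_h$. If the approximations are close enough, then
$$\sum_{h\in I}\mu(U'_h)\le c+\theta,\qquad \mu(Z)\ge1-2\theta .$$
The sets $Z$ and $U'_h$ depend only on the coordinates in some finite set $M\subset A$.

Give the points of $V$ independent random labels $\omega(v)\in\Omega$. Define $\xi_v\in\Omega^A$ by $\xi_v(g)=\omega(vg)$, so that $\xi_{vg}=\xi_vg$.

Suppose that $\xi_v\in Z$. Expand $y_{j,v}=\sigma(v,a_j)$ along a valid pattern. By (2), the steps in $J$ contribute nothing. So $y_{j,v}$ is a product of elements $\sigma(v',g_h)^{\pm1}$ with $h\in I$ and $\xi_{v'}\in U'_h$. For every labelling we therefore have
$$d(D(V))\le\sum_{h\in I}\big|\{v:\xi_v\in U_h'\}\big|+N\,\big|\{v:\xi_v\notin Z\}\big| .$$

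For a proportion $1-o(1)$ of the points $v$, the map $g\mapsto vg$ is injective on $M$. For these $v$, the restriction $\xi_v|_M$ has the product distribution. Taking expectations gives
$$\limsup d(D(V))/|V|\le c+\theta+2N\theta .$$
Let $\theta\to0$ and take the infimum over graphings. ∎

### 4.5. Conclusion

Take the sequence from Lemma 4.3. By Grushko's theorem and Lemma 4.2,
$$d(D(V))=\sum_{j=1}^Nd(D_j(V))>N\,\frac{\alpha|V|-1}{6}.$$
Lemma 4.4 gives $\delta_X(A,J)\ge N\alpha/6$. By Proposition 4.1,
$$\operatorname{Cost}\big(\Gamma_N\curvearrowright[0,1]^{\Gamma_N}\big)\ge1+\frac{N\alpha}{6}.$$
Since $\alpha$ does not depend on $N$, the right-hand side is unbounded. This proves Theorem D. ∎

**Remark 4.5.** The group $\Gamma_N$ is generated by $B$ and the $a_j$, and each $w_j$ lies in $B$. The Fox derivative $\partial w_j/\partial a_j$ is a nonzero element of $\mathbb ZA$, so it is invertible in $\mathcal U(\Gamma_N)$ by Linnell's theorem [Li]. Hence $H_1(B;\mathcal U(\Gamma_N))\to H_1(\Gamma_N;\mathcal U(\Gamma_N))$ is onto, and $\beta_1(\Gamma_N)\le\beta_1(B)=0$. So these groups satisfy (1). They show that (1) cannot be proved, even for torsion-free hyperbolic groups, by bounding the cost of every free action in terms of the normal rank.
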